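\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\seq}{\longrightarrow}
\newcommand{\Cb}{{\bf C}}
\newcommand{\Ib}{{\bf I}}
\newcommand{\Qb}{{\bf Q}}
\newcommand{\Gb}{{\bf G}}
\newcommand{\R}{{\cal R}}
\newcommand{\rl}[2]{\ensuremath{{#1}\mbox{\rm -#2}}}
\newcommand{\andl}{\rl{\land}{L}}
\newcommand{\andr}{\rl{\land}{R}}
\newcommand{\orl}{\rl{\lor}{L}}
\newcommand{\orr}{\rl{\lor}{R}}
\newcommand{\impl}{\rl{\supset}{L}}
\newcommand{\impr}{\rl{\supset}{R}}
\newcommand{\alll}{\rl{\forall}{L}}
\newcommand{\allr}{\rl{\forall}{R}}
\newcommand{\somel}{\rl{\exists}{L}}
\newcommand{\somer}{\rl{\exists}{R}}
\newcommand{\botr}{\rl{\bot}{R}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\zero}{\mathit{zero}}
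\newcommand{\nxt}{\mathit{next}}
\newcommand{\nul}{\mathit{null}}
\newcommand{\bb}{\mathsf{b}}

\begin{document}

\begin{center}
{\large\bf The Cost of the Correspondence between\\
Classical and Intuitionistic Provability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent Orevkov and Nadathur identified the restrictions on the
polarities of logical symbols under which a classically provable
sequent is intuitionistically provable. We determine how much longer
the intuitionistic proof may have to be when both logics allow
cuts. We exhibit a fixed set of Horn clauses whose positive
consequences can have classical proofs of size polynomial in $n$,
while their intuitionistic proofs exceed a tower of $n$
exponentials. We then classify all the restrictions. Up to
polynomials, the cost under each of them is one of three functions:
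the identity, the cost of translating the quantified propositional
calculus into a Frege system, or the tower function. Finally, we show
that in logic with equality exactly two of Orevkov's seven classes
have nonelementary cost. Here the speed-up already occurs in deriving
one $\exists\forall$-quantified equation from equational axioms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Classical and intuitionistic logic prove the same sequents if certain
logical symbols are forbidden to occur with certain polarities. The
restrictions that have this effect define the {\it Glivenko
classes}. They were listed by Orevkov \cite{Ore68} and, independently
and in terms of inference rules, by Nadathur \cite{Nad00}. One reason
for interest in them is that they license classical methods, such as
Herbrandization, in the search for constructive proofs. The arguments
that establish them operate on cut-free derivations, where the
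conversion is often cheap \cite{Neg16,SS13}. A proof that uses lemmas,
however, must first undergo cut elimination, which can enlarge it by a
tower of exponentials. This paper answers three questions about that
expense.

The first question is whether the expense can always be avoided when
the intuitionistic proof may use lemmas too. Mints \cite{Min17} raised
it for the best known case, that of geometric sequents. Rathjen
\cite{Rat21}, building on Leivant \cite{Lei85} and Ishihara
\cite{Ish00}, obtained a polynomial translation for that case. We show
that for Glivenko classes in general the answer is negative. There is
a set of eight Horn clauses, and a sequence of implication-free goals,
such that the $n$th goal has a classical proof of size polynomial in
$n$ but no intuitionistic proof smaller than a tower of $n$
exponentials. Thus the route through cut elimination is optimal, up to
a polynomial in the height of the tower. Earlier separations are of a
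different kind. The exponential one of Hrube\v{s} \cite{Hru07}
concerns formulas outside the Glivenko classes, and the nonelementary
speed-up by quantifier shifts due to Aguilera and Baaz \cite{AB19} is
a speed-up over cut-free proofs. The closest precursor of our argument
is the work of Buss and Mints \cite{BM99}. They showed that selecting
a provable disjunct from an intuitionistic proof is easy in
propositional logic and nonelementary in predicate logic. We construct
sequents for which the selection is elementary given an intuitionistic
proof, and nonelementary given a classical one.

The second question is which restrictions are expensive. We give a
classification that is complete at the level of inference rules, in
the same sense as the characterization in \cite{Nad00}. The cost is a
tower exactly when the rules \impl, \alll\ and \allr\ are all
permitted. In a second group of cases it is at most exponential, and
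is polynomially related to the cost of translating proofs in the
quantified propositional calculus into Frege proofs. Whether it is
polynomial in these cases is therefore equivalent to a well-known open
problem of propositional proof complexity, which we do not settle. In
all other cases the cost is polynomial.

The third question concerns logic with equality, which is Orevkov's
original setting. We again determine exactly when the cost is
nonelementary. This happens for two of his seven classes, and it
happens already for sequents that contain no propositional connective.

\section{Logical preliminaries}\label{sec:basics}

Formulas are built from atoms, $\top$ and $\bot$ by means of $\land$,
$\lor$, $\supset$, $\forall$ and $\exists$. The symbols $\neg$ and
$\equiv$ are the usual abbreviations. Function symbols are allowed,
but equality has no logical status until Section~\ref{sec:eq}. A
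sequent $\Gamma\seq\Delta$ is a pair of finite multisets of
sentences. It is an axiom if $\Delta$ contains $\top$, or if $\Gamma$
and $\Delta$ share an atom or $\bot$. We use the calculus of
\cite{Nad00} with {\it Cut} added; its rules appear in
Figure~\ref{fig:rules}. There $t$ is a closed term, and the {\it
eigenconstant} $c$ does not occur in the lower sequent. By renaming, we
assume that each eigenconstant occurs only above its inference.

\begin{figure}[t]
\small
\begin{gather*}
\frac{B,B,\Gamma\seq\Delta}{B,\Gamma\seq\Delta}\qquad
\frac{\Gamma\seq\Delta,B,B}{\Gamma\seq\Delta,B}\qquad
\frac{\Gamma\seq\Delta,\bot}{\Gamma\seq\Delta,B}\,\botr\qquad
\frac{\Gamma\seq\Delta,B\quad B,\Gamma'\seq\Delta'}
     {\Gamma,\Gamma'\seq\Delta,\Delta'}\,\mathit{Cut}\\[4pt]
\frac{B_i,\Gamma\seq\Delta}{B_1\land B_2,\Gamma\seq\Delta}\,\andl\qquad
\frac{\Gamma\seq\Delta,B_1\quad\Gamma\seq\Delta,B_2}
     {\Gamma\seq\Delta,B_1\land B_2}\,\andr\\[4pt]
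\frac{B_1,\Gamma\seq\Delta\quad B_2,\Gamma\seq\Delta}
     {B_1\lor B_2,\Gamma\seq\Delta}\,\orl\qquad
\frac{\Gamma\seq\Delta,B_i}{\Gamma\seq\Delta,B_1\lor B_2}\,\orr\\[4pt]
\frac{\Gamma\seq\Delta,B_1\quad B_2,\Gamma\seq\Delta'}
     {B_1\supset B_2,\Gamma\seq\Delta,\Delta'}\,\impl\qquad
\frac{B_1,\Gamma\seq\Delta,B_2}{\Gamma\seq\Delta,B_1\supset B_2}\,\impr\\[4pt]
\frac{[t/x]B,\Gamma\seq\Delta}{\forall xB,\Gamma\seq\Delta}\,\alll\quad
\frac{\Gamma\seq\Delta,[c/x]B}{\Gamma\seq\Delta,\forall xB}\,\allr\quad
\frac{[c/x]B,\Gamma\seq\Delta}{\exists xB,\Gamma\seq\Delta}\,\somel\quad
\frac{\Gamma\seq\Delta,[t/x]B}{\Gamma\seq\Delta,\exists xB}\,\somer
\end{gather*}
\caption{The sequent calculus}\label{fig:rules}
\end{figure}

A \Cb-proof is a derivation tree in this calculus. An \Ib-proof is one
in which each succedent has exactly one formula. {\it Both may contain
arbitrary cuts.} The size of a proof is its length as a string over a
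fixed finite alphabet. We call a proof {\it short} if its size is
bounded by a fixed polynomial in the size of the data from which it is
obtained. Weakening, replacement of equivalents, and substitution of a
formula for a predicate symbol all yield short proofs. Our results
would be the same for the usual Hilbert systems, or for proofs written
as sequences. To turn a sequence into a tree, express its sequents by
universally closed formulas $H_1,\dots,H_k$, derive
$H_1\land\dots\land H_i\seq H_1\land\dots\land H_{i+1}$ for each $i$,
and cut; see \cite{Pud98}.

Succedent formulas are positive, antecedent formulas are negative, and
polarity is reversed on passing to the left argument of $\supset$. A
positive occurrence of a connective or quantifier {\it calls for} its
right rule, and a negative one for its left rule. Let $\R$ be a subset
of these ten rules. An {\it $\R$-sequent} is a sequent with one
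succedent formula that calls only for rules in $\R$. We say that $\R$
is a {\it Glivenko set} if every $\R$-sequent with a \Cb-proof has an
\Ib-proof. By \cite[Section~4]{Nad00}, this holds exactly when $\R$ is
disjoint from one of
\[
\{\impr,\orl\},\qquad\{\impr,\allr\},\qquad\{\impr,\alll\},\qquad
\{\impl,\orr,\somer\}.
\]
For a Glivenko set $\R$, let $\cost_\R(s)$ be the least $m$ such that
every $\R$-sequent with a \Cb-proof of size at most $s$ has an
\Ib-proof of size at most $m$. We write $f\preceq g$ if
$f(s)\le p(s+g(p(s)))$ for some polynomial $p$ and all $s$, and
$f\sim g$ if $f\preceq g$ and $g\preceq f$. The tower function is given
by $\tow(0)=2$ and $\tow(k+1)=2^{\tow(k)}$.

We twice use the following property of the most general unifier
computed by the standard algorithm: each subterm of the value of an
unknown is the value of a subterm of the equations being solved. The
first use is in the next lemma, which lets us ignore the lengths of
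terms. Bounding terms by unification is an idea from \cite{KP88}.

\begin{lemma}\label{lem:terms}
If a sequent $\Sigma$ of size $m$ has a cut-free \Ib-proof consisting
of $k$ sequents, then it has an \Ib-proof of size polynomial in $m+k$.
\end{lemma}

\begin{proof}
Replace the term chosen in each \alll\ and \somer\ inference by a
distinct unknown, and propagate the change upwards. Apart from $\bot$,
each formula in the tree is now a subformula of $\Sigma$ with unknowns
and eigenconstants for its free variables. The axioms impose a system
of equations of polynomial size, which the original terms solve. Use
instead a most general unifier, with a new constant for the unknowns
that it leaves. The result is a proof, since no eigenconstant enters a
sequent in which it did not occur before. Its terms may be long, but
they have only polynomially many distinct subterms. We replace these
by names.

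For each atom of $\Sigma$ and each term position in it, form an atom
$Q(u,\bar z)$ as follows. Keep the symbols on the path to that
position, put $u$ at the position, and put distinct variables $\bar z$
at all arguments that branch off the path. Let $E(u,v)$ be the
conjunction of the formulas
$\forall\bar z\,(Q(u,\bar z)\equiv Q(v,\bar z))$. Then
$\forall u\exists v\,E(u,v)$ has a short \Ib-proof.

Now rebuild the proof from the root upwards. A constant is its own
name. To name a term $f(t_1,\dots,t_j)$ whose arguments have the names
$c_1,\dots,c_j$, use {\it Cut} and \somel\ to introduce a new constant
$c$ with the hypothesis $E(f(c_1,\dots,c_j),c)$. Before each \alll\ or
\somer\ inference, name those subterms of its term that are not yet
named on the branch, and then instantiate with the name. The new
hypotheses mention only eigenconstants that have already been
introduced. At an axiom with common atom $p(t_1,\dots,t_j)$, name the
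subterms of the $t_i$ as well. The two atoms now present are atoms of
$\Sigma$ with names for variables. Using the hypotheses, rewrite each
of them from the innermost positions outwards. Both become
$p(c_1,\dots,c_j)$, where $c_i$ names $t_i$, and so the branch closes
with a short proof.
\end{proof}

\section{Building computations into Horn clauses}\label{sec:comp}

We need disjunctions that follow quickly from Horn clauses although it
is very hard to tell which disjunct follows. We obtain them from typed
combinatory logic.

{\it Combinatory terms} are formed by application from the constants
$\mathsf k$, $\mathsf s$, $\mathsf{if}$, $\bb_0$ and $\bb_1$. Let
$\cal E$ consist of the universal closures of
\[
\mathsf k\,u\,v=u,\qquad \mathsf s\,u\,v\,w=u\,w\,(v\,w),\qquad
\mathsf{if}\,\bb_1\,u\,v=u,\qquad \mathsf{if}\,\bb_0\,u\,v=v.
\]
Fix a countably infinite model $\mathfrak A$ of $\cal E$ in which
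$\bb_0\ne\bb_1$. For example, take the $\lambda$-terms modulo
$\beta$-conversion, with $\bb_1=\lambda uv.u$, $\bb_0=\lambda uv.v$
and $\mathsf{if}=\lambda u.u$.

Types are generated from $o$ by $\to$. The constants $\mathsf k$ and
$\mathsf s$ have their usual families of types, $\bb_0$ and $\bb_1$
have type $o$, and $\mathsf{if}$ has type $o\to o\to o\to o$. A {\it
Boolean term} is a closed combinatory term $t$ that can be given type
$o$. It has a value $\val(t)$ in the full hierarchy of functions over
$\{0,1\}$, and $t=\bb_{\val(t)}$ holds in $\mathfrak A$. To see this,
relate $\bb_i$ to $i$ at type $o$. At a function type, relate an
element $a$ to a function $f$ if $a\,a'$ is related to $f(f')$
whenever $a'$ is related to $f'$. Each constant is related to its
value, and hence so is each typed term. In particular, $\val(t)$ does
not depend on the typing chosen.

The next lemma is a form of Statman's theorem \cite{Sta79}; compare
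also \cite{Mai92}. We include a proof in order to have the precise
bounds.

\begin{lemma}\label{lem:sim}
From a deterministic one-tape Turing machine $M$, an input $w$ and a
number $n\ge1$, one can compute a Boolean term $t(M,w,n)$ with the
following property: if $M$ halts on $w$ in $T$ steps and
$|w|+T<\tow(n)$, then the term has value $1$ exactly when $M$ accepts
$w$. For fixed $M$, computing the term takes time polynomial in
$|w|+n$.
\end{lemma}

\begin{proof}
It suffices to produce a simply typed $\lambda$-term, since bracket
abstraction (with $\lambda x.u$ translated as $\mathsf k\,u$ when $x$
is not free in $u$) preserves types and values and takes polynomial
time. All Boolean operations are definable from $\mathsf{if}$.

Let $I_0=\lambda fx.f(fx)$ and $I_{k+1}=I_k\,I_0$. For every type
$\sigma$, the term $I_k$ can be given the type
$(\sigma\to\sigma)\to\sigma\to\sigma$, and it then denotes
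$\tow(k)$-fold iteration. Let $\tau_0=o$ and $\tau_{k+1}=\tau_k\to o$,
so that $\tau_k$ has $\tow(k)$ elements. We define an element
$\zero_k$ of $\tau_k$, a test $\nul_k$ for being that element, and a
permutation $\nxt_k$ of $\tau_k$ consisting of one cycle. For $k=0$
these are $\bb_0$, negation and negation. At the next level we put
\begin{align*}
\zero_{k+1}&=\lambda i.\,\bb_0,\\
\nul_{k+1}&=\lambda f.\;I_k\,\bigl(\lambda gj.\ \neg fj\land
   g(\nxt_k\,j)\bigr)\,(\lambda j.\bb_1)\,\zero_k,\\
\nxt_{k+1}&=\lambda fi.\;fi\oplus I_k\,\bigl(\lambda gj.\
   \nul_k\,j\lor(fj\land g(\nxt_k\,j))\bigr)\,
   (\lambda j.\bb_1)\,(\nxt_k\,i).
\end{align*}
Number the elements of $\tau_k$ along the cycle, starting at
$\zero_k$, and read $f$ as a binary numeral with its most significant
digit first. Then $\nxt_{k+1}$ flips a digit exactly when all later
digits are $1$. So it adds one modulo $\tow(k+1)$, as required. We
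bind these terms to variables by nested $\beta$-redexes, for
$k\le n+1$. Each definition is then written only once, and the total
length is polynomial in $n$.

We simulate $M$ on a cyclic tape with $\tow(n)$ cells, which is long
enough by hypothesis. A cell holds a tape symbol and, if it is
scanned, the state. Code such letters by elements of a type
$\rho=o\to\dots\to o$ that depends only on $M$. Each element of
$\rho$, and each function with arguments and result in $\rho$ or $o$,
is definable by a truth table. A configuration has type
$\tau_n\to\rho$. Let $\delta$ give the next content of the middle one
of three adjacent cells, with halting configurations left
unchanged. Then
\[
\mathit{step}=\lambda ci.\;\delta\,(c\,i)\,(c\,(\nxt_n\,i))\,
(c\,(\nxt_n(\nxt_n\,i)))
\]
performs one step and rotates the tape by one cell. For a letter $d$,
let $\mathit{put}_d\,c\,i$ be $d$ if $\nul_n(\nxt_n\,i)$ holds and
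$c\,(\nxt_n\,i)$ otherwise. Applying these operations to the blank
tape, once for each letter of the initial configuration in turn, gives
a rotation $\mathit{init}$ of that configuration. If $\mathit{acc}$
recognizes the letters containing the accepting state, the required
term is
$\neg\,\nul_{n+1}(\lambda i.\ \mathit{acc}\,
(I_n\,\mathit{step}\,\mathit{init}\,i))$.
\end{proof}

A diagonal argument of the familiar G\"odelian kind now shows that
proofs from which values can be read off must be long.

\begin{lemma}\label{lem:diag}
Let $t\mapsto\Sigma_t$ be a polynomial-time map from Boolean terms to
sequents. Suppose that $\val(t)$ can be computed from $t$ and any
\Ib-proof of $\Sigma_t$ in time $2^{(|t|+s)^{O(1)}}$, where $s$ is the
size of the proof. Then there are Boolean terms $t_n$, computable in
time polynomial in $n$, such that for all large $n$ the sequent
$\Sigma_{t_n}$ has no \Ib-proof of size at most $\tow(n)$.
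\end{lemma}

\begin{proof}
Let $M_0$ be a one-tape machine that does the following on an input
$w$ consisting of the code of a machine $M$ and the string $1^n$. It
computes $t=t(M,w,n+2)$ and searches the strings of length at most
$\tow(n)$ for an \Ib-proof of $\Sigma_t$. If it finds one, it computes
$\val(t)$ from it and accepts exactly when this value is
$0$. Otherwise it rejects.

Let $w_n$ consist of the code of $M_0$ and $1^n$, and let
$t_n=t(M_0,w_n,n+2)$. On $w_n$ the machine runs for
$2^{\tow(n)^{O(1)}}$ steps. For large $n$, Lemma~\ref{lem:sim}
therefore shows that it accepts exactly when $\val(t_n)=1$. So its
search cannot succeed.
\end{proof}

By contrast, it is easy to prove that a Boolean term has {\it some}
value. By a Horn clause we mean a sentence
$\forall\bar x\,(A_1\supset(\dots\supset(A_k\supset A)\dots))$ with
$k\ge0$ and with $A$ and the $A_i$ atomic. Let $\cal H$ be the set of
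eight Horn clauses stating that a binary predicate $\approx$ is
reflexive, symmetric, transitive and compatible with application, and
that the four equations of $\cal E$ hold with $\approx$ for $=$.

\begin{lemma}\label{lem:tait}
For each Boolean term $t$, the sequent
${\cal H}\seq t\approx\bb_1,\ t\approx\bb_0$ has a \Cb-proof of size
polynomial in $|t|$.
\end{lemma}

\begin{proof}
Take the most general typing that gives $t$ the type $o$, and replace
its type variables by $o$. By the property of unifiers noted earlier,
this typing involves $O(|t|)$ distinct types, counting their
subexpressions. In classical logic with equality, introduce Tait's
computability predicates \cite{Tai67} for these types by the
definitions
\[
Q_o(u)\equiv(u=\bb_1\lor u=\bb_0),\qquad
Q_{\sigma\to\tau}(u)\equiv
\forall v\,(Q_\sigma(v)\supset Q_\tau(u\,v)).
\]
If a constant $c$ occurs at type $\sigma$, then $Q_\sigma(c)$ follows
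from $\cal E$ and the definitions in a bounded number of steps. For
$\mathsf k$ and $\mathsf s$, assume the predicates for the two or
three arguments, derive the predicate for the right side of the
defining equation, and substitute equals. For $\mathsf{if}$,
distinguish the two cases given by $Q_o$ of the first argument. For
$\bb_0$ and $\bb_1$ it is immediate. Each application in $t$ also
takes a bounded number of steps. We thus have a short proof of
$t=\bb_1\lor t=\bb_0$ that uses definitions.

Avigad \cite{Avi03} has shown that a sequence of possibly nested
definitions of predicates can be eliminated in polynomial time from
proofs in any classical first-order theory with equality that proves
$\exists u\exists v\,\neg\,u=v$. Hence
$t=\bb_1\lor t=\bb_0$ has a short proof without definitions from
$\cal E$ and this sentence. The negation of the sentence gives
$t=\bb_1$ at once, so $\cal E$ alone suffices. Finally, write
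$\approx$ for $=$. The equality axioms for the language of $\cal E$
have short proofs from $\cal H$.
\end{proof}

\section{A nonelementary speed-up}\label{sec:tower}

We shall arrange that the computation of a Boolean term can take place
only after a universal quantifier in the goal has been opened. A
classical proof can open the quantifiers of two disjuncts at once and
then compute. An intuitionistic proof must in effect choose its
disjunct first. The next lemma shows that cuts do not release it from
this obligation.

Reserve two constants $e_0$ and $e_1$, which will not be used as
eigenconstants. Let $\mathfrak K$ be the following structure with
domain $\{0,1\}$. The constant $e_1$ denotes $1$, and all other
constants and function symbols have the value $0$ everywhere. The
binary predicate symbol $=$ denotes identity, and all other predicates
hold everywhere. Call a structure {\it rooted} if $\mathfrak K$ is a
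substructure of it. A sentence is {\it universal} if it is the
universal closure of a quantifier-free formula.

\begin{lemma}\label{lem:root}
Let $\Gamma$ consist of universal sentences that are true in
$\mathfrak K$. Let $F$ be $F_1\lor F_0$, or let $F$ be $\exists zB$
and put $F_i=[e_i/z]B$. From an \Ib-proof of $\Gamma\seq F$ of size
$s$, one can compute in time $2^{s^{O(1)}}$ an index $i$ such that
$F_i$ is true in every rooted model of $\Gamma$.
\end{lemma}

\begin{proof}
We use Kleene's slash \cite{Kle62}, relativized to sentences extracted
from the given proof as in the propositional work of \cite{FFF05}. The
new point is that quantifiers range over the finite structure
$\mathfrak K$.

The {\it collapse} of a sentence results from replacing each maximal
closed term by $e_i$, where $i$ is its value in $\mathfrak K$. A
sentence is equivalent to its collapse in every rooted structure. The
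{\it components} of a collapsed conjunction, disjunction or
implication are its two arguments. Those of a collapsed sentence
$\forall xB$ or $\exists xB$ are the collapses of $[e_0/x]B$ and
$[e_1/x]B$. For any quantified sentence, the collapse of any of its
closed instances is a component of its collapse.

A {\it reading} of the proof replaces each eigenconstant by $e_0$ or
$e_1$ and then collapses every sentence. There are at most $2^s$
readings, and the sequents they produce are true in all rooted
structures. Let $U$ be the set of sentences in these sequents, closed
under components. Let $T$ be the least subset of $U$ such that
\begin{enumerate}
\item $T$ contains the quantifier-free members of $U$ that are true in
$\mathfrak K$;
\item $T$ contains the collapse of each sentence obtained from a member
of $\Gamma$ by instantiating zero or more leading quantifiers with
$e_0$ or $e_1$;
\item if $T$ includes the antecedent of a sequent in some reading, then
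it contains the succedent.
\end{enumerate}
Every member of $T$ is true in all rooted models of $\Gamma$, and in
particular in $\mathfrak K$.

By recursion on the number of logical symbols, call a member of $U$
{\it secure} if it lies in $T$ and meets the relevant condition among
the following:
\begin{itemize}
\item for $\land$ and $\forall$, both components are secure;
\item for $\lor$ and $\exists$, at least one component is secure;
\item for $\supset$, the second component is secure if the first is.
\end{itemize}
Note that $\bot$ is not secure, since it is not in $T$. The sets $U$
and $T$, and the set of secure sentences, can be computed in the time
allowed.

By induction using (1), a quantifier-free member of $U$ is secure
exactly when it is true in $\mathfrak K$. By induction on the number
of remaining quantifiers, all sentences in (2) are then secure. This
includes the collapses of the members of $\Gamma$.

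We claim that, in every reading, a sequent whose antecedent is secure
has a secure succedent. We use induction on the proof, for all
readings at once. The succedent lies in $T$ by (3), so only the
condition on its components needs attention. Axioms and contractions
are immediate. For {\it Cut}, apply the induction hypothesis to the
left premise and then to the right one. For \botr, the hypothesis
shows that the antecedent cannot be secure. For \andr, \orr, \impr\
and \somer, the hypothesis gives precisely the required condition. For
\andl, \orl\ and \alll, the security of the principal formula makes
the antecedent of some premise secure. For \impl, the left premise
shows that the first component of the principal formula is
secure. Hence so is the second, and the right premise applies.

The two remaining rules use the fact that the value of the
eigenconstant $c$ can be changed without changing the lower
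sequent. For \somel, choose the value of $c$ that yields a secure
component and apply the hypothesis. For \allr, apply the hypothesis
with both values of $c$. This proves the claim.

The collapse of $F$ is therefore secure. One of its components is then
secure, and so lies in $T$. We output its index.
\end{proof}

Now give each constant of $\cal H$, the application symbol and the
predicate $\approx$ two additional leading arguments. For a term or
formula $B$, let $B^{x,y}$ be the result of filling these places with
$x$ and $y$ throughout. Define
\begin{gather*}
{\cal P}=\{\forall x\forall y\,B^{x,y}\mid B\in{\cal H}\},\qquad
A^t_i(x,y)=(t\approx\bb_i)^{x,y},\\
G_t=(\forall x\exists y\,A^t_1(x,y))\lor
(\forall y\exists x\,A^t_0(x,y)).
\end{gather*}
Thus $\cal P$ is a fixed set of eight Horn clauses. The sequent
${\cal P}\seq G_t$ calls for neither \impr\ nor \orl, so it belongs to
a Glivenko class.

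\begin{theorem}\label{thm:main}
There are Boolean terms $t_n$, computable in time polynomial in $n$,
such that ${\cal P}\seq G_{t_n}$ has a \Cb-proof of size polynomial in
$n$, and hence has an \Ib-proof, but for all large $n$ every \Ib-proof
of it has size greater than $\tow(n)$.
\end{theorem}

\begin{proof}
Let $t$ be any Boolean term and let $a$ and $b$ be new
constants. Insert $a,b$ as the additional arguments throughout the
proof given by Lemma~\ref{lem:tait}. With \alll\ and \somer, we obtain
a short \Cb-proof of
\begin{equation}\label{eq:herbrand}
{\cal P}\seq\exists y\,A^t_1(a,y),\ \exists x\,A^t_0(x,b).
\end{equation}
Each of $a$ and $b$ occurs in only one formula of this sequent. So we
may apply \allr\ twice, and then \orr\ and contraction, to reach
${\cal P}\seq G_t$.

Given an \Ib-proof of this sequent, apply Lemma~\ref{lem:root}; the
clauses of $\cal P$ are true in $\mathfrak K$ because all their atoms
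are. We show that the index returned is $\val(t)$. The theorem then
follows from Lemma~\ref{lem:diag}.

Take the domain of $\mathfrak A$ to be the natural numbers, and define
a structure $\mathfrak M_1$ on the same domain. For a function symbol
or constant $f$ of $\cal H$, put
\[
f(x,y,\bar u)=\begin{cases}f^{\mathfrak A}(\bar u)&\text{if }x\ge2,\\
0&\text{if }x<2.\end{cases}
\]
Let ${\approx}(x,y,u,v)$ hold when $x<2$ or $u=v$. Interpret all other
symbols by the same rules as in $\mathfrak K$. Then $\mathfrak M_1$ is
rooted. It satisfies $\cal P$: for $x<2$ all the atoms concerned are
true, and for $x\ge2$ the symbols behave as in $\mathfrak A$. If
$\val(t)=0$, then $A^t_1(2,y)$ is false for every $y$, and so the
first disjunct of $G_t$ fails in $\mathfrak M_1$. Thus the index $1$
is returned only if $\val(t)=1$.

Define $\mathfrak M_0$ in the same way, testing $y$ instead of $x$. If
$\val(t)=1$, the second disjunct fails in $\mathfrak M_0$. Thus the
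index $0$ is returned only if $\val(t)=0$.
\end{proof}

These sequents lie in the classical logic programming language of
\cite[Section~5.1]{Nad00}, so they even have uniform proofs. They also
show what Herbrandization can conceal. The Herbrand form of $G_t$ is
the disjunction of the two formulas in (\ref{eq:herbrand}), and by
Theorem~\ref{thm:poly} below it has a short {\it intuitionistic} proof
from $\cal P$. Herbrandization is sound for these goals, yet undoing
it costs a tower of exponentials.

Three rules are enough to produce this behaviour.

\begin{theorem}\label{thm:tower}
If a Glivenko set $\R$ contains \impl, \alll\ and \allr, then
$\cost_\R\sim\tow$.
\end{theorem}

\begin{proof}
Consider the sequent whose succedent is a proposition symbol $r$ and
whose antecedent consists of $\cal P$ and
\[
\forall x\forall y\,(A^t_1(x,y)\supset p(x)),\quad
\forall x\forall y\,(A^t_0(x,y)\supset q(y)),\quad
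(\forall x\,p(x))\supset r,\quad(\forall y\,q(y))\supset r.
\]
It is an $\R$-sequent, and a cut on $G_t$ gives it a short
\Cb-proof. In any \Ib-proof of it, substitute $\exists y\,A^t_1(x,y)$
for $p(x)$, $\exists x\,A^t_0(x,y)$ for $q(y)$, and $G_t$ for $r$. The
four displayed hypotheses then have short \Ib-proofs and can be cut
away. This leaves an \Ib-proof of ${\cal P}\seq G_t$ that is only
polynomially larger. So $\tow\preceq\cost_\R$ by
Theorem~\ref{thm:main}.

For the converse, note that $\R$ must be disjoint from
$\{\impr,\orl\}$. Cut elimination turns a \Cb-proof of size $s$ into a
cut-free one with at most $\tow(O(s))$ sequents \cite{Pud98}, and this
proof uses neither of those rules. The induction of
\cite[Theorem~4]{Nad00} selects one formula from each succedent. It
yields a cut-free \Ib-proof with no more sequents, to which we apply
Lemma~\ref{lem:terms}.
\end{proof}

\section{The cost of the remaining correspondences}\label{sec:rest}

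We first collect three situations in which the cost is polynomial, and
then treat the sequents that do not call for \alll. The classification
follows. In this section $G$ ranges over positive subformulas of the
sequent under discussion and $D$ over negative ones. If \impr\ is not
called for, then no $G$-formula contains an implication.

\subsection{Correspondences of polynomial cost}

The first two cases of the next theorem are essentially Rathjen's
result \cite{Rat21}. We recall the argument in our setting.

\begin{theorem}\label{thm:poly}
If $\R$ is disjoint from $\{\impr,\allr\}$, from
$\{\impl,\orr,\somer\}$, or from $\{\impr,\impl,\orl\}$, then
$\cost_\R$ is polynomially bounded.
\end{theorem}

\begin{proof}
Let $\Gamma\seq F$ be an $\R$-sequent with a given \Cb-proof.

In the first case, write $N(B)$ for $(B\supset F)\supset F$, and let
$B^N$ result from applying $N$ to every subformula of $B$. This is
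Kolmogorov's translation with $F$ in the role of falsity. It gives a
short \Ib-proof of $\Gamma^N\seq F^N$. The $G$-formulas are built with
$\land$, $\lor$ and $\exists$ only, so induction gives short
\Ib-proofs of $G^N\seq N(G)$. A second induction gives short
\Ib-proofs of $D\seq D^N$. Its one nontrivial case is implication:
from $G\supset D$ and $G^N$ we obtain in turn $N(G)$, $N(D)$, $N(D^N)$
and $D^N$. Since $N(F)$ implies $F$, cuts complete the proof.

In the second case, reduce $\Gamma\seq F$ by \andr, \impr\ and \allr\
until each succedent is an atom, $\top$ or $\bot$. This produces
linearly many sequents. Each has a short \Cb-proof by a cut on $F$,
and each falls under the first case.

In the third case, let $m$ be the size of the sequent and take any
cut-free \Ib-proof of it. Delete the \botr\ inferences whose lower
succedent is already $\bot$. Every left rule in the proof has one
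premise and preserves the succedent. So distinct right inferences act
on distinct occurrences of subformulas of $F$, and there are at most
$m$ right inferences and $m$ axioms. Each axiom needs at most one
antecedent formula. That formula descends from $\Gamma$ through at
most $m$ left inferences other than contractions. Delete all left
inferences except these, and let each retained one keep its principal
formula by a contraction. The result is a cut-free \Ib-proof with
$O(m^2)$ sequents, and Lemma~\ref{lem:terms} applies.
\end{proof}

\subsection{Correspondence without universal assumptions}

Extend the language by propositional variables and quantifiers over
them. The rules for these quantifiers are like those for individual
quantifiers, with arbitrary sentences in place of terms. We call a
classical derivation in the extended calculus a \Qb-proof. A \Qb-proof
with no terms and no individual quantifiers is a \Gb-proof, that is, a
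proof in the quantified propositional calculus of Kraj\'{\i}\v{c}ek
and Pudl\'ak \cite{KP90}. If it has no quantifiers at all, we call it
a Frege proof.

Let $\gamma(s)$ be the least $m$ such that every quantifier-free
sequent with a \Gb-proof of size at most $s$ has a Frege proof of size
at most $m$. Truth tables give $\gamma(s)\le2^{O(s)}$. It is not known
whether $\gamma$ is polynomially bounded. If it is, then Frege systems
simulate extended Frege systems. If it is not, then Frege systems have
superpolynomial lower bounds.

\begin{lemma}\label{lem:bits}
Let $p$ be a predicate symbol of positive arity and let $\bar a$ and
$\bar b$ be tuples of constants. A \Qb-proof of a first-order sequent
$\Gamma\seq\Delta$ yields a short \Cb-proof of
$p(\bar a),\neg p(\bar b),\Gamma\seq\Delta$.
\end{lemma}

\begin{proof}
Replace each bound propositional variable $X$ by $p(\bar z_X)$, and
its quantifier by a block of quantifiers over the new variables
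$\bar z_X$. Treat propositional eigenvariables likewise, using new
constants. Suppose that an inference instantiates $X$ by a sentence
whose translation is $B$. The two new hypotheses classically imply
$\exists\bar z\,(p(\bar z)\equiv B)$. Introduce witnesses by \somel,
instantiate $\bar z_X$ with them, and replace equivalents.
\end{proof}

Let $\Sigma$ be a sequent $\Gamma\seq F$ that calls for neither \impr\
nor \alll, with its bound variables renamed apart. All its universal
quantifiers lie in $G$-formulas. Form $\Sigma^\circ$ by replacing with
$\bot$ every atom that contains a universally bound variable, and then
deleting the universal quantifiers. Form the propositional sequent
$\Sigma^\bullet$ from $\Sigma^\circ$ by erasing the remaining
quantifiers and the arguments of all atoms.

\begin{lemma}\label{lem:erase}
If $\Sigma$ has a \Cb-proof of size $s$, then $\Sigma^\bullet$ has a
\Gb-proof of size polynomial in $s$. If, moreover, $\Sigma^\bullet$
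has a Frege proof of size $s'$, then $\Sigma$ has an \Ib-proof of size
polynomial in $s+s'$.
\end{lemma}

\begin{proof}
We first construct a short \Qb-proof of $\Sigma^\circ$. The idea is to
enlarge the domain by elements of which no predicate holds. Give each
variable and each eigenconstant $v$ a propositional variable $X_v$,
read as saying that $v$ is one of the original elements. For an atom
$A$, let $A^+$ be the conjunction of $A$ with the $X_v$ for all such
$v$ in $A$. Let the translation commute with the connectives, and put
\[
(\forall xB)^+=\forall x\forall X_x\,B^+,\qquad
(\exists xB)^+=\exists x\exists X_x\,B^+.
\]
The given proof translates into a short \Qb-proof of
$\Gamma^+\seq F^+$. Where it instantiates $x$ by a term, we also
instantiate $X_x$ by the conjunction of the $X_c$ for the
eigenconstants $c$ of that term, and replace equivalents.

For a subformula $B$ of $\Sigma$, obtain $B^\sharp$ from $B^+$ by
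setting each free $X_x$ to $\bot$ if $x$ is universally bound in
$\Sigma$, and to $\top$ otherwise. By induction we derive
$G^\sharp\seq G^\circ$ and $D^\circ\seq D^\sharp$, reading free
variables as new constants. The atomic cases hold because negative
atoms contain no universally bound variables. The connectives are
routine. For $\forall xG$, instantiate $X_x$ by $\bot$ and $x$
arbitrarily; $x$ does not occur in $G^\circ$. For $\exists xD$, choose
$\top$ for $X_x$. For $\exists xG$, note that $G^+$ contains no
implication, so it implies the result of replacing $X_x$ by $\top$.
Cuts now give the \Qb-proof of $\Sigma^\circ$. Erasing its terms and
individual quantifiers gives the \Gb-proof of $\Sigma^\bullet$.

Next we obtain a short \Cb-proof of $\Sigma^\circ$ by a classical case
distinction. If some predicate $p$ of $\Sigma$ satisfies
$\exists\bar z\,p(\bar z)\land\exists\bar z\,\neg p(\bar z)$, we use
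Lemma~\ref{lem:bits}. Otherwise we have
$\forall\bar z\,(p(\bar z)\equiv p(a,\dots,a))$ for each such $p$,
where $a$ is a fixed constant. Substitute $p(a,\dots,a)$ for each
letter $p$ in the Frege proof of $\Sigma^\bullet$. Under the
hypotheses of this case, each formula in its last sequent is
equivalent, by a short proof, to the corresponding formula of
$\Sigma^\circ$.

The sequent $\Sigma^\circ$ calls for neither \impr\ nor \allr, so
Theorem~\ref{thm:poly} gives it a short \Ib-proof. A final induction
gives short \Ib-proofs of $G^\circ\seq G$ and $D\seq D^\circ$, and
cuts yield $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:middle}
Let $\R$ be disjoint from $\{\impr,\alll\}$. If $\R$ includes
$\{\orl,\allr,\impl\}$ or $\{\orl,\allr,\orr,\andr\}$, then
$\cost_\R\sim\gamma$. Otherwise $\cost_\R$ is polynomially bounded.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:erase} gives $\cost_\R\preceq\gamma$ in all cases.

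For the reverse bound, take a quantifier-free sequent with a
\Gb-proof of size $s$. Express it as a formula built with $\land$ and
$\lor$ from literals $q_i$ and $\neg q_i$. Let $M$ result from
replacing each $\neg q_i$ by a new symbol $q_i'$, and let $\Theta$
consist of the formulas $q_i\lor q_i'$. Then $\Theta\seq M$ has a
short \Gb-proof, and any Frege proof of it yields a short one of the
original sequent by substitution. Lemma~\ref{lem:bits} gives a short
\Cb-proof of $\Theta,p(a)\seq M,p(b)$, and hence of
\begin{equation}\label{eq:middle}
\Theta,\ p(a)\seq M\lor\forall x\,p(x).
\end{equation}
This sequent calls only for \orl, \allr, \orr\ and \andr.

We turn any \Ib-proof of (\ref{eq:middle}) into a short Frege proof of
$\Theta\seq M$. Let $\mathfrak B$ be the structure on $\{0,1\}$ in
which all constants and functions have the value $0$, the predicate
$p$ holds only of $0$, and all other predicates hold everywhere. If a
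sentence $B$ is false in $\mathfrak B$, put $B^\flat=\bot$. On true
sentences, let $\flat$ fix the $q_i$, the $q_i'$ and $\top$, send
other atoms to $\top$, commute with the binary connectives, and send
$\forall xB$ and $\exists xB$ to $([a/x]B)^\flat$. All closed terms
have the same value, so exchanging closed terms does not affect the
translation.

Consider any sequent of the \Ib-proof. If an antecedent formula is
false in $\mathfrak B$, then the translated antecedent contains $\bot$
and the translated sequent has an immediate proof. Otherwise, by
soundness, the one succedent formula is true as well. The translation
then acts on the top symbol of every formula in the sequent by the
clauses for true sentences. So an axiom remains an axiom, a quantifier
inference becomes a repetition, and any other inference becomes an
instance of the same rule. We obtain a short Frege proof of
$\Theta,\top\seq M\lor\bot$. Thus $\gamma\preceq\cost_\R$ when $\R$
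includes the second set of rules.

For the first set, introduce proposition symbols $r$ and $r_B$ for the
compound subformulas $B$ of $M$, and put $r_B=B$ when $B$ is
atomic. Take $r$ as the succedent. Let the antecedent consist of
$\Theta$, $p(a)$, $r_M\supset r$, $(\forall x\,p(x))\supset r$, and the
formulas
\[
r_B\supset(r_{B'}\supset r_{B\land B'}),\qquad
r_B\supset r_{B\lor B'},\qquad r_{B'}\supset r_{B\lor B'}
\]
for the conjunctions and disjunctions in $M$. A cut with
(\ref{eq:middle}) gives this sequent a short \Cb-proof. An \Ib-proof
of it yields a short one of (\ref{eq:middle}) on substituting $B$ for
$r_B$ and $M\lor\forall x\,p(x)$ for $r$. So again
$\gamma\preceq\cost_\R$.

Suppose finally that $\R$ includes neither set. If $\allr\notin\R$,
then Theorem~\ref{thm:poly} applies. Otherwise either $\orl\notin\R$,
or $\R$ omits \impl\ and one of \orr\ and \andr. If $\Sigma$ is an
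$\R$-sequent then so is $\Sigma^\bullet$. By Lemma~\ref{lem:erase}, it
therefore suffices to find short Frege proofs of valid propositional
$\R$-sequents.

If $\orl\notin\R$, use forward chaining. At each stage consider the
assignment that makes just the atoms present as members of the
antecedent true. A $G$-formula true under it has a short proof from
these atoms. Split the conjunctions in the antecedent, and replace
$G\supset D$ by $D$ whenever $G$ is true. After linearly many steps,
either $\bot$ appears or the assignment satisfies the antecedent. In
the latter event it satisfies the succedent, which therefore has a
short proof.

In the other case, the antecedent has no implications, and the
succedent is a conjunction or a disjunction of atoms, $\top$ and
$\bot$. Treating conjuncts separately, we may assume that it is a
disjunction $F$ not containing $\top$. Make just the atoms of $F$
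false. Some member $D$ of the antecedent is then false. Induction on
its false subformulas gives a short proof of $D\seq F$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
Let $\R$ be a Glivenko set.
\begin{enumerate}
\item If $\R$ includes $\{\impl,\alll,\allr\}$, then
$\cost_\R\sim\tow$.
\item If $\R$ includes $\{\orl,\allr,\impl\}$ or
$\{\orl,\allr,\orr,\andr\}$, then $\cost_\R\sim\gamma$.
\item In every other case, $\cost_\R$ is polynomially bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:tower}. A Glivenko set as in (2) must be
disjoint from $\{\impr,\alll\}$, so Theorem~\ref{thm:middle}
applies. For (3), Theorems~\ref{thm:poly} and \ref{thm:middle} cover
all sets except those that omit \impr\ and \orl\ and contain both
\alll\ and \allr. Such a set omits \impl, since it does not fall under
(1). The third case of Theorem~\ref{thm:poly} then applies.
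\end{proof}

\section{The effect of equality}\label{sec:eq}

A proof {\it with equality} of $\Gamma\seq F$ is a proof of
$\Gamma,\Gamma'\seq F$, where $\Gamma'$ is any finite set of the usual
Horn clauses stating that $=$ is a congruence. Define $\cost^=_\R$ like
$\cost_\R$, using such proofs in both logics. Equations can now do the
work of Horn clauses, and the nonelementary region grows.

\begin{theorem}\label{thm:eq}
Let $\R$ be a Glivenko set. If $\R$ contains \alll, \allr\ and at
least one of \impl, \orr\ and \somer, then
$\cost^=_\R\sim\tow$. Otherwise $\cost^=_\R(s)\le2^{s^{O(1)}}$. The
cost is polynomial if $\R$ is disjoint from $\{\impr,\allr\}$ or from
$\{\impl,\orr,\somer\}$.
\end{theorem}

\begin{proof}
The equality axioms call only for \alll\ and \impl. So the upper bound
in Theorem~\ref{thm:tower} and the first two arguments for
Theorem~\ref{thm:poly} carry over. It remains to prove the tower lower
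bound, and the exponential upper bound when $\R$ is disjoint from
$\{\impr,\alll\}$.

For the lower bound, take new function symbols $\nu$, $j$ and $h$, and
read ${\approx}(x,y,u,v)$ as $\nu(x,y,u)=\nu(x,y,v)$. Then $A^t_i(x,y)$
becomes an equation $L(x,y)=R_i(x,y)$. Let $\Gamma_t$ consist of the
four clauses of $\cal P$ that come from $\cal E$, which are now
equations, and the universal closures of
\begin{align*}
\mathit{ap}(x,y,\nu(x,y,u),\nu(x,y,v))&=\mathit{ap}(x,y,u,v),&
h(e_1,x)&=j(e_1,x,L(x,y),R_1(x,y)),\\
j(z,x,u,u)&=e_0,&
h(e_0,y)&=j(e_0,y,L(x,y),R_0(x,y)).
\end{align*}
Here $\mathit{ap}$ is the application symbol. With equality,
$\Gamma_t$ implies all of $\cal P$. It also implies that $A^t_1(x,y)$
entails $h(e_1,x)=e_0$ and that $A^t_0(x,y)$ entails $h(e_0,y)=e_0$.
Write $B(z)$ for $\forall x\,h(z,x)=e_0$. From the short \Cb-proof of
${\cal P}\seq G_t$ we obtain short \Cb-proofs with equality of
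\[
\Gamma_t\seq\exists z\,B(z),\qquad
\Gamma_t\seq B(e_1)\lor B(e_0),\qquad
\Gamma_t,\ B(e_1)\supset r,\ B(e_0)\supset r\seq r.
\]
Besides \alll\ and \allr, these call only for \somer, \orr\ and \impl,
respectively. An \Ib-proof of the second or third gives a short one of
the first, by cuts and by substituting $\exists z\,B(z)$ for $r$. So
we need only consider the first.

The equality axioms hold in $\mathfrak K$. So does $\Gamma_t$, because
both sides of each of its equations have the value $0$. Hence
Lemma~\ref{lem:root} applies. Suppose that it returns $1$ although
$\val(t)=0$. Reinterpret the three new symbols in $\mathfrak M_1$ by
\begin{align*}
\nu(x,y,u)&=u&&\text{if }x\ge2,\\
j(z,x,u,v)&=1&&\text{if }z=1,\ x\ge2\text{ and }u\ne v,\\
h(z,x)&=1&&\text{if }z=1\text{ and }x\ge2,
\end{align*}
with the value $0$ in all other cases. This structure is rooted and
interprets $=$ as identity. The first five equations hold as in
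$\mathfrak A$ when $x\ge2$, and both their sides are $0$ when $x<2$.
The equations for $j$ and for $h(e_0,y)$ are immediate. The one for
$h(e_1,x)$ holds because $L(x,y)\ne R_1(x,y)$ whenever $x\ge2$. But
$B(e_1)$ is false, which is a contradiction. The case of the index $0$
is symmetric: use $\mathfrak M_0$, let $\nu$ test $y$, and let $j$ and
$h$ test whether $z=0$. Thus the index is $\val(t)$. The proof of
Lemma~\ref{lem:diag} applies unchanged to proofs with equality and
gives the lower bound.

For the exponential upper bound, let $\cal A$ be a finite set of
closed atoms. Let $\mathfrak T$ be its initial model over a language
with infinitely many constants. Thus $\mathfrak T$ consists of the
closed terms modulo the equations of $\cal A$, and an atom is true in
it just when it follows from $\cal A$. We claim that if an
implication-free sentence $G$ is true in $\mathfrak T$, then
${\cal A}\seq G$ has an \Ib-proof with equality of size
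$2^{m^{O(1)}}$, where $m$ is the size of this sequent. The argument is
in the spirit of Kozen \cite{Koz81}.

Call an element {\it old} if it is the value of a term occurring in
$\cal A$. The model $\mathfrak T$ is the free completion of the
partial algebra of old elements. This has three consequences. If
$f(\bar a)$ is old, then so are the $\bar a$. An element that is not
old is $f(\bar a)$ for exactly one $f$ and $\bar a$, and this
decomposition is well founded. Predicates other than $=$ hold only of
old elements.

Reduce $G$ by right rules, always passing to true sentences and using
new constants for \allr. Let $V$ be the set of values taken by the
chosen witnesses and by the term occurrences of $G$ in the atoms
reached. Then $|V|\le m$. For $v$ old or in $V$, define a term
$\hat v$ as follows. If $v$ is old, take a term of $\cal A$ with value
$v$. If $v=f(a_1,\dots,a_k)$ is not old and all the $a_i$ lie in $V$,
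take $f(\hat a_1,\dots,\hat a_k)$; this includes the case $k=0$.
Otherwise take a fixed new constant. These terms have depth $O(m)$.

Replace each witness of value $v$ by $\hat v$. By induction, a term
occurrence that had the value $v$ now has the value of $\hat v$. So
equal values remain equal and old values are unchanged, and all the
atoms reached remain true. An eigenconstant that occurs in $\hat v$
occurs in every term with value $v$, so the \allr\ inferences remain
correct. By congruence closure, each true atom has a proof from
$\cal A$ of size polynomial in $m$ and its own size. This proves the
claim.

Now take a sequent that is classically provable with equality and
calls for neither \impr\ nor \alll. Decompose its antecedent by \andl,
\orl\ and \somel, keeping both conjuncts. Replace $G\supset D$ by $D$
whenever $G$ is true in the initial model of the atoms present, using
the claim for the left premise of \impl. Every branch stops after
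linearly many steps. At its end, either $\bot$ is present or the
initial model satisfies the antecedent. In the latter event it
satisfies the original antecedent, and hence the succedent, so the
claim closes the branch. The whole proof has size $2^{s^{O(1)}}$.
\end{proof}

Orevkov \cite{Ore68} takes negation rather than $\bot$ as primitive
and obtains seven classes, which we number as in \cite{Neg16}. The
first four correspond to omitting $\{\impr,\allr\}$, $\{\impr,\orl\}$,
$\{\impr,\alll\}$ and $\{\impl,\orr,\somer\}$. The last three omit
\impr, \impl, \orr\ and, respectively, \allr, \orl\ and \alll, except
that they permit positive negations. No provable sequent of these three
classes contains such a negation, since the one-element structure in
which all atoms hold would satisfy its antecedent and falsify its
succedent. Theorem~\ref{thm:eq} therefore covers all seven. The cost is
polynomial for classes 1, 4 and 5, at most exponential for classes 3
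and 7, and a tower for classes 2 and 6.

\section{Conclusion}\label{sec:conc}

Agreement between classical and intuitionistic provability does not
bring with it any elementary bound on the relative sizes of proofs,
even for Horn clauses and positive goals. We have determined, with and
without equality, exactly which polarity restrictions admit such a
bound. Without equality we have also identified the cost under every
restriction, up to polynomials. Two refinements remain open. One is the
exact cost, in the presence of equality, when \alll\ is omitted. The
other concerns time rather than size: the third case of
Theorem~\ref{thm:poly} shows that short intuitionistic proofs exist,
but gives no efficient way to find them from classical ones.

\end{document}
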